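# Sliding extreme letters: a short proof of Kuszmaul's twenty enumerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuszmaul counted the classes of permutations under twenty equivalence relations generated by rearranging three consecutive letters. We give a shorter, self-contained proof of all twenty formulas that needs no computer. The method is to slide an extreme letter, or a pair of extreme letters, through the word.

## 1. Introduction

Let K be a set partition of S₃, written without its singleton parts. A *move* rearranges three consecutive letters of a permutation so that their pattern stays in the same part of K. Moves generate an equivalence relation ≡. Let f(n) be the number of its classes in Sₙ, so that f(1)=1 and f(2)=2.

**Theorem** (Kuszmaul [2, Figure 1]). *The following hold for n≥3, subject to the restrictions shown.*

| Case | K | f(n) |
|---|---|---|
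| 1 | {123,132,213,231} | $n$ |
| 2 | {123,132}{213,231} | $2^{n-1}$ |
| 3 | {123,231}{132,321} | $2^{n-1}$ |
| 4 | {123,132,231} | $2^{n-1}$ |
| 5 | {123,321}{132,231} | $\sum_{j=1}^{l}j!\binom{n-j-1}{h-1}+\sum_{j=1}^{h}j!\binom{n-j-1}{l-1}$ |
| 6 | {132,312}{213,321} | $(n^2+n)/2-2$ |
| 7 | {123,132}{213,312} | $f(n-1)+(n-1)f(n-2)$ |
| 8 | {123,132}{312,321} | $2^{n-1}$ |
| 9 | {123,132,231,321} | $2$, for n≥4 |
| 10 | {123,132,312} | $f(n-1)+(n-2)f(n-2)+1$ |
| 11 | {123,132}{231,312} | $3\cdot2^{n-3}+n-2$ |
| 12 | {123,132}{213,321} | $\mu_0+\dots+\mu_{n-1}$ |
| 13 | {123,231}{132,213} | $n^2-3n+4$ |
| 14 | {132,213,231} | $2^{n-2}+2n-4$ |
| 15 | {132,213,231,312} | $3$, except that f(4)=4 |
| 16 | {123,132,321} | $(n-1)!!+(n-2)!!+n-2$, except that f(4)=8 |
| 17 | {123,231}{213,312} | $\sum_k g(n+1,k)+n-2$ |
| 18 | {123,231}{213,321} | $3n$ (n even) or $3n-1$ (n odd), for n≥6 |
| 19 | {123,321}{132,213} | $\binom n{l}+\binom{n-2}{l-1}+3$, for n≥5 |
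| 20 | {123,321}{213,231} | $3$, for n≥6 |

*Here l=⌊n/2⌋, h=⌈n/2⌉, and μⱼ is the number of Motzkin paths of length j. Further, g(m,k) is 0 for m<2k−1 and 1 for m=2k−1. For m>2k−1,*

$$g(m,1)=\sum_j g(m-1,j),\qquad g(m,k)=\sum_{i=k-1}^{m-k}\ \sum_{j=1}^{m-k-i}\binom{i-1}{k-2}g(m-2k+1,j)\quad(k\ge2).$$

The table in [2] omits the two exceptions at n=4, although its text restricts Case 16 to n≥5.

**Previous work.** The systematic study of these relations began with Linton, Propp, Roby and West [4] and Pierrot, Rossin and West [8]. Kuszmaul's is the only proof of the whole theorem that I know. Many of its inductions start from computer checks, some as large as S₇. It also uses results from [1] and [8], and leaves Case 3 as an exercise. Novelli, Thibon and Toumazet [7] later gave insertion algorithms for two of the relations, including Case 8. The papers [3, 5] treat other families.

**What is new.** The contribution is the proof, which quotes no earlier result and displays every finite calculation it needs. There are two main simplifications.

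- One short lemma frees all letters after the minimum in Cases 8–12.
- In each of Cases 13–19, some pair of letters commutes with every other letter. Setting this pair aside reduces Cases 14 and 15 to Cases 1 and 8, and handles Cases 16 and 17 together. It also replaces the computer checks of Case 18. In Case 19, a direct description of the classes replaces the machinery of "dangerous", "pdangerous", "downed" and "pdowned" in [2].

Most of the separating invariants, and the representatives in Cases 11, 12, 17 and 19, come from [2]. Cases 4, 5, 10 and 11 condense the arguments given there. The inductions on overlapping factors are relatives of the "stooge sort" of [2].

## 2. Conventions

Words have distinct letters, and a *factor* is a block of consecutive letters. Any statement about permutations applies to factors with the same patterns.

A *window* is a factor of length three. It is a *hit* if a move applies to it. An *avoider* is a word with no hit. A *V-word* decreases to its minimum and then increases. The two *tracks* of a word are its subwords in odd and in even positions. The *complement* of a word reverses the order of the values.

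Write N=n and M=n−1. Throughout, x<y and a<b<c, while p, q, r are in no specified order. A factor is *central* if it commutes, up to ≡, with every other letter.

If no hit begins with its largest letter, an initial N never moves. The words beginning with N then form f(n−1) classes of their own. We use this without further comment in Cases 1, 2, 4, 13 and 14.

## 3. Sliding one letter

**Case 1.** We have pqN ≡ qpN ≡ pNq. So a non-initial N can go to any non-initial position and exchange the two letters before it. All words not beginning with N are therefore equivalent, and f(n)=f(n−1)+1.

**Case 2.** The moves involving N are pqN ≡ pNq. So deleting N respects equivalence, and a non-initial N can be moved to the end. Hence f(n)=2f(n−1).

**Case 3.** The moves involving 1 are 1pq ≡ pq1. The parity of the position of 1, and the class of the word with 1 deleted, are therefore invariants. They determine the class, because 1 can hop out of any window that we wish to use. Hence f(n)=2f(n−1).

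**Case 4.** Since xNy ≡ yNx ≡ xyN, a non-initial N can be moved to the end. Thus f(n)≤2f(n−1).

Cut a word into blocks, each starting at a left-to-right minimum. The move abc→acb changes no block as a set. The move abc→bca either does the same, or transfers b and c to the preceding block, or makes them a new block. So the set of minima of odd-length blocks is invariant. In a V-word this set, apart from 1, consists of the letters before 1. Hence the $2^{n-1}$ V-words are inequivalent.

**Case 5.** A move exchanges the ends of a window whose middle letter is not its smallest. So the tracks are fixed as sets. Call a letter *high* if it exceeds the whole of the other track. Two high letters are never exchanged.

Conversely, neighbours p, q in a track can be exchanged, with everything else fixed, whenever a letter r of the other track exceeds min(p,q). Take the shortest factor containing p, q, r, and let s≠r be its least letter. If r stands between p and q, or if s∈{p,q}, one move suffices. Otherwise the factor has even length, and s can hop along its track to one end. This brings r two places closer to p and q. Exchange them by induction on that distance, and hop s back.

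A class is thus determined by the tracks and the order of the high letters. If there are j high letters, they are the j largest, and n−j lies in the other track. That track has h or l letters, and its remaining members are chosen from 1,…,n−j−1. This gives the formula.

**Case 6.** The moves involving N are Nxy ≡ xNy and Nyx ≡ yxN, so deleting N respects equivalence. Call a word *good* if it is equivalent to one beginning with N. Good words form f(n−1) classes. We use two tests.

- *A word with an ascent to the right of N is good.* When N slides right, it cannot jump the middle of an ascent. So it reaches that spot both from its present position and from the front.
- *A word containing a peak pyx (p<y), followed by letters larger than y up to and including N, is good.* Indeed pyxz ≡ pzyx ≡ zpyx for z>y, so the peak slides past N.

Take the lexicographically largest word of a class that is not good. It has no window 132 or 213. It equals sNd with s nonempty and d decreasing.

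Suppose s has a descent, and let yx be the last one. It begins a window 312. Move y to the right by 312→132 for as long as possible. The second test then applies, a contradiction. So s increases. Also |d|≤2, since 321→213 would create an ascent in d.

If |d|≤1, then d is empty or one of 1,…,n−2, and we get n−1 avoiders. If d=yx and s has a letter below y, slide yx left to the last such letter and apply the second test. So the only remaining word is 34⋯n21. Its class consists of 34⋯n with 21 inserted anywhere, and is not good for n≥4. Hence f(n)=f(n−1)+n for n≥4, and f(3)=4.

**Case 7.** Orient the moves as abc→acb and bac→cab. Both increase the word lexicographically, so reduction terminates. The irreducible words are Nu and pNu with u irreducible, and their number satisfies the stated recurrence.

It remains to show that each word reduces to only one irreducible word. We use Newman's argument [6]. By downward induction, it suffices to show that any two first steps lead to a common word.

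Steps in disjoint windows commute. For steps at the two ends of pqrst with s>r, the middle window is reducible too, and we compare each step with that one. The remaining overlaps are as follows, where s<b and t>c.

| Word | Left step first | Right step first |
|---|---|---|
| 1234 | 1324, 1423 | 1243, 1423 |
| 2134 | 3124, 3142, 4132 | 2143, 4123, 4132 |
| 12435 | 14235, 14253, 15243 | 12534, 15234, 15243 |
| 21435 | 41235, 41253, 41523, 51423 | 21534, 51234, 51243, 51423 |
| abcst | acbst, actsb, atcsb | abtsc, atbsc, atcsb |
| bacst | cabst, catsb, tacsb | batsc, tabsc, tacsb |

## 4. A free tail

**Lemma 1.** *In Cases 8–12, the letters after the minimum can be permuted arbitrarily.*

*Proof.* We show that all permutations beginning with 1 are equivalent. For n=3 this is a move. For n≥4, induction shows that the class of 1⋯z depends only on z. Since 1⋯2xy ≡ 1⋯2yx, all z>2 give the same class.

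In Cases 8, 9, 11 and 12, some move takes the least letter of a window out of last place. This handles z=2. In Case 10, use 1n⋯432 ≡ n⋯4132 ≡ n⋯4123 ≡ 12n⋯43. ∎

**Case 8.** The order of 1 and N is invariant. If 1 comes first, Lemma 1 shows that N can be moved to the end and that deleting N respects equivalence. This gives f(n−1) classes. Complementation gives the other f(n−1).

**Case 9.** The parity of the position of 1 is invariant, and pq1 ≡ 1pq brings 1 to position one or two. By Lemma 1, the first possibility gives one class, and the class of p1⋯ depends only on p. Finally 21xy ≡ 2xy1, which is equivalent to both xy21 ≡ x1y2 and yx21 ≡ y1x2. So p does not matter.

**Case 10.** A final 1 never moves, which gives f(n−1) classes. Otherwise let j be the least letter after 1. The moves involving 1 are 1xy ≡ 1yx ≡ y1x, so j is invariant and 1j commutes with larger letters. By Lemma 1, w ≡ w′1j, where w′ is w with 1 and j deleted.

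If j=2, then w ≡ 12w′, and we get one class. If j>2, then 2 precedes 1 and shares no hit with it. So every move involving 1 or j lies to the right of 2, and preserves the class of w′ by Lemma 1. Each of the n−2 such values of j therefore gives f(n−2) classes.

**Case 11.** The last ascent before 1 can be pushed right by 132→123 and 231→312, until xy1→y1x shortens the part before 1. So every word is equivalent to a V-word d1t.

If d ends in 2, the prefix d1 never changes. If d ends in 3, every equivalent word begins either with d1, or with the decreasing word d21 with one adjacent pair transposed. Indeed, 231↔312 merely shifts the transposed pair. So each of these $2^{n-2}+2^{n-3}$ V-words is the only V-word in its class.

If |d|≥2 and d ends in a letter at least 4, that letter can be sent into the tail. Use Lemma 1 and the following chain from [2]:

54123 ≡ 52413 ≡ 52341 ≡ 35241 ≡ 35412 ≡ 34512 ≡ 35142 ≡ 35124 ≡ 51324.

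This leaves d empty or d∈{4,…,n}. These n−2 words are inequivalent, because the largest letter before 1 is invariant.

**Case 12.** A *core* is a nonempty word ⋯p₂v₁p₁v₀ in which v₀<v₁<⋯, p₁<p₂<⋯, and each pᵢ exceeds its neighbours. A *normal word* is a core followed by an increasing tail of letters above v₀.

We define an insertion algorithm. Inserting z into the empty word gives the core z. To insert z into a normal word:

1. If z>v₀, put z in the tail.
2. If z<v₀, the tail has a least letter t, and either t<p₁ or there is no p₁, remove t from the tail and append tz to the core.
3. Otherwise make v₀z the core and put all other letters in the tail.

The result is equivalent to the old word followed by z. Rule 1 is Lemma 1. For a new minimum z, the move yxz→xzy sends y into the new tail. Arrange the old tail to end in t and send its other letters past z; this gives rule 2. If t>p₁, apply p₁v₀t→tp₁v₀. Now v₀ directly precedes z, as it also does when the old tail is empty. All other letters can then be sent past z, giving rule 3.

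Insertion respects the moves. Inserting abc or acb has the same effect, since b and c go into the tail. Now compare bac with cba.

- If b exceeds the current minimum, it enters the tail. Then c is not the least tail letter, so it does not matter whether c arrives before or after a.
- Otherwise b is a new minimum in both orders. Just after a new minimum is inserted, every tail letter exceeds p₁. So a triggers rule 3, and both orders give the core ba.

Inserting the letters of a normal word in order reproduces it. Hence each class has exactly one normal word.

To count them, scan 2,…,n, writing an up step for a vᵢ, a down step for a pᵢ, and a level step for a tail letter. Cores of odd length give exactly the Motzkin paths of length n−1. Cores of even length give a Motzkin path of length at most n−2, followed by a down step and then level steps. The total is μ₀+⋯+μₙ₋₁.

## 5. Central pairs

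**Case 13.** The moves involving N are pqN ≡ qNp, so qN is central. A word not beginning with N can be written uqNv ≡ tqN, where t=uv. Let k be the length of the longest prefix of t of the form (n−1)(n−2)⋯.

Moves involving N leave t unchanged. No other hit starts in this prefix, since it would begin with its largest letter. So no move decreases k, and by reversibility k is invariant. The sign is also invariant.

Each of k=n−2 and k=n−3 allows one word tqN. For k≤n−4, remove the prefix and let M, N denote the two largest remaining letters. Then M is not first. Sliding M together with its predecessor gives a word sMN with |s|≥2. Now

pqrMN ≡ pqMNr ≡ qMpNr ≡ qMrpN ≡ rqMpN ≡ rpqMN.

Since MN is central, any three consecutive letters of s can be rotated. These rotations generate the alternating group, so each such k gives two classes. Hence f(n)=f(n−1)+2+2(n−3), which gives the formula.

### The pair 1N

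Once a central pair D of extreme letters is fixed, write u≈u′ for uD ≡ u′D. A relation ≈ can be applied to any factor, by first sliding D next to it.

**Lemma 2.** *Suppose 132 ≡ 213, so that 1N is central. Let w ≡ u1N with u nonempty, and attach a letter z at one end. If z lies between the extremes of w, the new word is again equivalent to a word of this form. Otherwise it is equivalent to a word with a factor that contains both its extreme letters and has pattern*

- *1324 or 2431, if z was attached on the right;*
- *1243 or 4132, if z was attached on the left.*

*Proof.* In the first case slide 1N to the end. In the second, slide it to form a window 1Np next to z. ∎

**Case 14.** Let n≥4, and consider words not beginning with N. The avoiders among them have no peak and no 213. They are the V-words that end in N and have 2 after 1, and there are $2^{n-3}$ of them.

Every other such word is equivalent to some u1N. To see this, start from a hit, centred at N if N is not last. Attach the letters on its right, and then those on its left. The pattern 4132 of Lemma 2 never arises, and the other three are handled by

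1243 ≡ 1324 ≡ 2314 and 2431 ≡ 3241 ≡ 3214.

Take D=1N. The chains

23154 ≡ 21354 ≡ 21453 ≡ 24153 and 41532 ≡ 45132 ≡ 45213 ≡ 42513 ≡ 42153

show that 123≈132 and 321≈312. So ≈ includes the moves of Cases 1 and 8. By Case 1, all u not beginning with M are related. By the complement of Lemma 1, so are all u beginning with M.

These two classes differ, because the set of words beginning with M or with some pNM is closed under moves. Hence $f(n)=f(n-1)+2^{n-3}+2$, with f(3)=4.

**Case 15.** The avoiders are the two monotone words. We have all the moves of Case 14, and also 4132 ≡ 1432 ≡ 3214. By Lemma 2, every non-avoider is equivalent to some u1N. Now ≈ relates all six patterns, so for n≥5 the non-avoiders form one class. The same is clear for n=3.

For n=4 they form two classes, because 3214 is not in the class

{1243, 1324, 1342, 1423, 2134, 2143, 2314, 2341, 2413, 3124, 4123}.

### The pair MN

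Reverse all words in Case 16, so that K={123,231,321}. In Cases 16 and 17 we then have 123 ≡ 231, so MN is central. Both cases also satisfy

$$2134\equiv3124\equiv4123.\tag{1}$$

In Case 16, these three words are one move from 2341, 3421 and 4321 respectively, which are equivalent. In Case 17, use 2134 ≡ 3124 ≡ 3241 ≡ 4231 ≡ 4123.

**Lemma 3.** *In these two cases, for n≥3:*

*(a) The words uMN form exactly n−2 classes.*

*(b) A word with an increasing window lies in one of these classes, unless its first four letters have pattern 1243.*

*Proof.* (a) Take D=MN. By (1), we have 31245 ≡ 21345 and 32145 ≡ 34125 ≡ 12345. Hence

231≈321≈123, 312≈213, 1243≈2413≈2314≈1234, 2143≈4123≈2134.

Choose u with the fewest inversions in its ≈-class. It has no factor of pattern 231, 321, 312, 1243 or 2143. So both tracks increase, and a descent at position i≥3 ends a factor of pattern 3142, forcing a descent at i−2. Thus u is increasing, or

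$$u=[c_0]\,p_1c_1\cdots p_kc_k\,t,$$

where c₀ may be absent, pᵢ>cᵢ, the cᵢ increase, and p₁⋯pₖt increases.

Suppose p₁<cⱼ for some j, and take the least such j; then j≥2. Using 312≈213, carry p₁ right until it precedes cⱼ₋₁. The factor p₁cⱼ₋₁pⱼcⱼ has pattern 2143. Change it to 2134 and carry p₁ back. The net effect is to remove one inversion, a contradiction.

So the cᵢ are the smallest letters. Therefore u is determined by the position d∈{0,…,n−3} of its last descent, with d=0 if there is none.

To separate these words, consider the largest m such that 1,…,m occur in this order in one track. A window containing two of these letters has pattern 132, which is not a hit. Every move keeps the least letter of its window in its track. So m and the track of 1 are invariant. For our word uMN we have m=⌊d/2⌋+1, and 1 is in the odd track exactly when d is even. These data determine d.

(b) Start from an increasing window and attach letters z, first on the left and then on the right. Let M, N be the two largest letters so far. Attaching z<M, or z>N on the right, preserves the required form. For z>M on the left, slide MN to form zpMN and use (1). In particular, every word ending in an increasing window has the required form.

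It remains to attach z on the right with M<z<N. If we already have four letters, the last five have pattern 12354 ≡ 13524 ≡ 35124 or 21354 ≡ 51234. The word now ends in an increasing window. If we have only three letters, we are in the excluded case. ∎

**Case 16.** Suppose a word begins with pattern 1243 and has a fifth letter. If that letter is below the fourth, positions 3–5 decrease and can be reversed. Otherwise 1243→2413 makes them increase. Either way the first five letters end in an increasing window, and the argument for (b) applies. So for n≠4 the non-avoiders form n−2 classes. For n=4 there is the extra class {1243, 2413, 4213}.

The avoiders, counted in [1], are the alternating words whose lower track increases. Let aₙ count those starting with an ascent. For n≥3 they begin 1p2, so aₙ=(n−2)aₙ₋₂ and aₙ=(n−2)!!. Those starting with a descent begin p1, and number (n−1)aₙ₋₁=(n−1)!!.

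**Case 17.** Here 1243 ≡ 2413 ≡ 2314 ≡ 1234. By Lemma 3, exactly n−2 classes contain a word with a window 123 or 231.

In any other class, every window starting with an ascent is a 132. Moves only exchange the two neighbours of a *valley*, meaning a letter d with two larger neighbours. They preserve the positions of ascents: a factor pqd starts with an ascent exactly when p<d, and the right neighbour of d never starts an ascent.

Prepend a fixed letter n+1, and cut between adjacent letters whenever neither is a valley. Each cut is at a descent. The ith piece alternates between a set Tᵢ of non-valleys and a sequence Dᵢ of |Tᵢ|−1 valleys. Moves permute each Tᵢ arbitrarily, except that n+1 stays first. Considering all these arrangements, and the windows starting at valleys, gives

$$T_1>T_2>\cdots,\qquad D_i\text{ is increasing},\qquad D_i<T_i,\qquad D_i<T_{i+1}.$$

The inequalities are elementwise, and the last is omitted for the last piece. Conversely, any such system on {1,…,n+1} describes one class with no window 123 or 231.

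The number of systems on m letters with |T₁|=k is g(m,k). Indeed, T₁ consists of the k largest letters, and the cases m≤2k−1 and k=1 are immediate. Otherwise let i=max D₁. There are $\binom{i-1}{k-2}$ choices for D₁. The remaining m−2k+1 letters carry any system whose first set lies above i, that is, has size at most m−k−i.

### The pairs MN and 21: Case 18

An ascent commutes with smaller letters, and a descent with larger letters. So MN and 21 are both central. The sign is invariant. Complementation, denoted by a prime, respects ≡. The classes in S₄ are

A={1234,1342,2314,2431,3412}, B={1243,2413}, C={1324,1432}, Z={1423},

their complements, and Q=Q′={2134,2341,3214,3421}.

We use two chains and their complements:

12345 ≡ 23145 ≡ 23451 ≡ 34251 ≡ 35421 ≡ 21354,

12435 ≡ 24135 ≡ 24351 ≡ 25431 ≡ 25314 ≡ 23154 ≡ 12354 ≡ 13524 ≡ 35124 ≡ 35241 ≡ 23541 ≡ 23415 ≡ 21345 ≡ 45321.

The second class is its own complement, as its last two words show.

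**The two big classes.** Call a word of length at least five *big* if its class contains a word with factor MN and a word with factor 21. The words in both chains are big.

Each step below is a move, a slide of a central pair, or a use of those chains on the first or last five letters.

| Class of u | Reduction of u56 |
|---|---|
| B | 124356 ≡ 213456 |
| C | 132456 ≡ 123465 ≡ 231465 ≡ 213456 |
| C′, B′ | 423156 ≡ 564231 ≡ 564312 ≡ 431256 ≡ 453621 ≡ 345621 ≡ 213456 |
| A | 231456 ≡ 213465 ≡ 321465 ≡ 312456 |
| Z | 142356 ≡ 145623 ≡ 451623 ≡ 465123 ≡ 465231 ≡ 421356 |
| Z′ | 413256 ≡ 413562 ≡ 543162 ≡ 531462 ≡ 531246 ≡ 564321 ≡ 432156 |

Every line ends in Q56 or A′56. So, with D=MN, any two four-letter words of the same sign are related by ≈. For n≥6 the words uMN therefore form two classes, and both are big.

Attaching a letter to a big word leaves either its top pair or its bottom pair extreme. By the last paragraph and its complement, the result is big. So every word with a big factor is big.

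A word of pattern in Q followed by one letter is also big. For last letters 5, 4, 3 we get 21345, 21354 and 21453 ≡ 21345, and the other two follow by complementation.

**The other classes.** Call a class *rising* if all its words begin with an ascent, and *falling* if all begin with a descent. Big classes are neither. Conversely, a move that turns an initial ascent into a descent takes place in a prefix of pattern in Q, so the word is big when n≥5. If rₙ counts rising classes, then f(n)=2+2rₙ for n≥6.

The letter 1 can always be moved left to position one or two. So each rising class contains a word 1v. If the class of v is falling, 1 never moves, and this gives rₙ₋₁ rising classes. Let eₙ count the other rising classes. They contain a word 1v with v beginning with an ascent.

For n=5, the cases v∈A, B, C are big. The cases Z and Q give the rising classes

{12534,25134,25341} and {13245,13452,14325,14532,34152,35412,45132}.

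Thus r₄=4 and r₅=6.

For n≥6, write v=x₁y₁x₂y₂⋯. We claim that every factor xᵢyᵢxᵢ₊₁yᵢ₊₁ has pattern 1423. Inductively, it begins with an ascent, and 1 can hop over the earlier ascents to stand just before it. As the word is not big, the pattern is not in A, B or C. It is in Q only if the factor ends the word. In that event i≥2, and rewriting the factor to begin with a descent contradicts the claim for i−1.

So the pairs are nested: x₁<x₂<⋯<y₂<y₁. For odd n, this forces v to be the spiral 2, n, 3, n−1, ….

For even n, the last three letters of v have pattern 132, 123 or 231. Applying the claim also after a move 123↔231 shows that all three lie inside the preceding pair. So, up to equivalence, v is the spiral s·acb or the word s·abc with the same prefix s.

These candidates do give rising classes. For the spiral, the class consists of v with 1 inserted after an even number of letters. For s·abc, it consists of such insertions into s·abc and s·bca, together with s·acb1. The two candidates have opposite signs.

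Hence, for n≥6, eₙ is 2 for even n and 1 for odd n. With r₅=6 and rₙ=rₙ₋₁+eₙ, the formula follows.

### The pair 1N again: Case 19

The number of inversions modulo 3, the *residue*, is invariant. Let E be the class of

4132 ≡ 4213 ≡ 1243 ≡ 1324 ≡ 2134 ≡ 2431.

Here call a word *big* if it is equivalent to a word with a factor of pattern in E. Call it *clean* if no equivalent word has a window 132 or 213. All four patterns in Lemma 2 lie in E. Growing a window one letter at a time therefore gives:

(†) *A word is big if it has a window 132 or 213 and a letter outside the range of that window.*

It also shows that a word which is neither clean nor big is equivalent to some 1Nz. By (†), z is clean.

**The class of 1Nz, for z clean.** Suppose uYv ≡ z, where Y=y₁x₁⋯yₖxₖ is a sequence of k≥0 descents. Put Ȳ=x₁y₁⋯xₖyₖ. Cleanness shows that the xᵢ decrease and the yᵢ decrease. It also shows that a letter just before y₁ exceeds x₁, and a letter just after xₖ is below yₖ. So the only moves in u1ȲNv are:

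- moves inside u or v;
- yx1↔1xy and xyN↔Nyx, which transfer a descent between Y and u or v;
- p1N↔1Np, when k=0.

Thus the words u1ȲNv with uYv ≡ z form the class of 1Nz, and this class determines the class of z. It is not clean. It is not big either, since all its windows 132 and 213 contain both 1 and N.

**Clean classes.** Call a word *zipped* if both tracks decrease. Repeating 123→321 turns a clean word into a zipped word. That word is unique, since moves in a clean class preserve the tracks as sets.

Conversely, a zipped word is Nz or pNz with z zipped, hence clean by induction. The same list of moves shows that its class consists of the words ȲNv, or pȲNv, with Yv ≡ z. The only new window starts at p. The first letter of Yv lies in the odd track of z, so it is below p, and that window is 312 or 231. So the class is clean.

There are $\binom nl$ zipped words. The classes that are not big therefore number $\binom nl+\binom{n-2}{l-1}$.

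**Big classes.** We show that for n≥5 there is exactly one of each residue.

For n=5, write pE for the words with first letter p followed by a pattern in E, and define Eq similarly. Their residues are p and −q. A window 132 on consecutive values, flanked by p and q, lies in both pE and Eq. This gives

4E ≡ E5 ≡ 1E ≡ E2 and E4 ≡ 5E ≡ E1 ≡ 2E.

Also 3E ≡ E3, by 31425 ≡ 14325 ≡ 14253. This settles n=5, and shows that a factor of pattern in E can always be moved left.

For n≥6, all residues occur, by appending N. Fix a residue r. Let $L_q$ be the set of words of residue r that end in q and whose first n−1 letters are big. By induction each $L_q$ lies in one class. Every big class of residue r meets some $L_q$, so it remains to link these sets.

For n≥7, given q and q′, choose a third letter p. Choose big words u, u′ such that puq and pu′q′ have residue r. These are equivalent by induction on their last n−1 letters.

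For n=6, let T denote the three unused letters in pattern 132. By (†), the moves

T1b6 ≡ T6b1, Ta65 ≡ T5a6, T1cb ≡ Tb1c

join words whose first five letters are big. If the last three letters have sum σ and i inversions, the residue is 1+i−σ. So the first two moves link L₁, L₅ and L₆ for every r. The third links $L_b$ and $L_c$ when b+c ≡ 1−r (mod 3). Use the following pairs (b,c):

- for r=0: (2,5), (4,6), (3,4);
- for r=1: (3,6), (4,5), (2,4);
- for r=2: (2,6), (3,5).

Only L₄ with r=2 remains. It is linked to L₂ by 315264 ≡ 346152 ≡ 643152. The first step is the case n=5 applied to the last five letters, which contain the factors 1526 and 6152 respectively. The last word lies in L₂ by (†).

## 6. Case 20

In an avoider, each letter from the third on lies between its two predecessors in value. So there are two avoiders, beginning 1N and N1. We show that all other words are equivalent for n≥6.

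Complementation respects ≡. The classes in S₄ are now

A={1234,1432,3124,3214,3241,3421}, B={1243,4213,4231}, C={2143,2413}, Z={1423},

and their complements.

**Step 1. For n≥5, every non-avoider is equivalent to a word whose first letter is not extreme.** Each nontrivial class above contains a word beginning with a hit. So a hit can be moved to the front. Up to complementation, the first four letters then have pattern in A, B or C. For A and C, use 3214 and 2143. For B, according to the fifth letter, use

- 42135;
- 12534 ≡ 52134 ≡ 54321 ≡ 34521;
- 12543 ≡ 12345 ≡ 32145;
- 13542 ≡ 13452 ≡ 43152;
- 23541.

**Step 2. For n≥5, all words with the same non-extreme first letter b are equivalent.** The two letters after b can be exchanged whenever b lies between them in value. For n=5, this links the classes of the last four letters.

If b is 2 or 3, the pattern pairs 4132/1432, 3124/1324 and 1342/3142 link Z′, A, B′ and C′. For b=3, their complements and 2314/3214 link all eight classes. For b=2, the pairs 1234/2134, 4123/1423 and 1243/2143 add A′ and Z, and link B to C. Then 23514 ≡ 53214 ≡ 53241 ≡ 23541 links C to A′. The case b=4 follows by complementation.

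For n≥6, call z≠b *admissible* if b stays non-extreme when z is deleted. At least four letters are admissible. An inadmissible last letter is extreme, so it ends a hit, and one move replaces it. For an admissible last letter z, the class depends only on z, by induction.

Reversing a monotone final window links two admissible letters whenever a third lies between them. On an ordered set of at least four elements, the graph joining non-consecutive elements is connected. This proves Step 2.

**Step 3.** Reversing a monotone initial window links any two non-consecutive first letters in {2,…,n−1}. For n≥6 this graph is connected for the same reason. So the non-avoiders form one class, and f(n)=3.

This completes the proof of the theorem. ∎
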